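\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\intO}{\int_\Omega}
\newcommand{\E}{E_\lambda}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{On unique continuation for second eigenfunctions\\
of the singular $p$-Laplacian in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<2$ and $N\ge2$, and let $u$ be any eigenfunction of the $p$-Laplacian
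associated with the least positive eigenvalue, either in a bounded Lipschitz domain
of $\mathbb{R}^N$ under the Neumann condition or on a closed $N$-dimensional
Riemannian manifold. We prove that $|u|^{p-2}$ is integrable. Consequently, $u$ has
the \textit{strong unique continuation property}: its zero set has measure zero, and
at every point, boundary points included, it decays more slowly than
$r^{N/(2-p)}$. This phenomenon is nonlinear, since for $p=2$ the order of vanishing
admits no bound independent of the geometry. In the Euclidean case, we also estimate
the Hausdorff dimension of the singular part of the nodal set, and we show that the
nodal set has locally finite $(N-1)$-dimensional measure if $p(p-1)(N-2)<N-p$. For
second Dirichlet eigenfunctions, we obtain unique continuation away from those
components of the singular nodal set which reach the boundary.
\end{abstract}

\section{Introduction}\label{sec:intro}

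This work concerns the zeros of solutions to the eigenvalue equation
\begin{equation}\label{eq:P}\tag{$P_\lambda$}
-\Delta_p u=\lambda|u|^{p-2}u\quad\text{in }\Omega,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and $\lambda>0$. The standing
assumptions are $1<p<2$ (the \textit{singular} range) and $N\ge2$. We consider
three settings, each with its own energy space $X$:
\begin{enumerate}
\item[(N)] $\Omega\subset\mathbb{R}^N$ is a bounded Lipschitz domain and
$X=W^{1,p}(\Omega)$ (Neumann problem).
\item[(M)] $\Omega$ is a smooth closed connected Riemannian manifold of dimension
$N$, $dx$ is its volume element, and $X=W^{1,p}(\Omega)$.
\item[(D)] $\Omega\subset\mathbb{R}^N$ is a bounded Lipschitz domain and
$X=W^{1,p}_0(\Omega)$ (Dirichlet problem).
\end{enumerate}
By an eigenfunction we mean a function $u\in X\setminus\{0\}$ such that
\begin{equation}\label{eq:weak}
\intO|\nabla u|^{p-2}\nabla u\nabla\varphi\,dx
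=\lambda\intO|u|^{p-2}u\varphi\,dx\quad\text{for all }\varphi\in X.
\end{equation}
Equivalently, $u$ is a nonzero critical point of
\[
\E(v):=\intO|\nabla v|^p\,dx-\lambda\intO|v|^p\,dx,\qquad v\in X.
\]

\begin{remark}\label{rem:reg}
Eigenfunctions are locally bounded and belong to $C^{1,\alpha}_{\rm loc}(\Omega)$,
see \cite{DiB,Tol}. We also use the corresponding estimate: if
$v\in W^{1,p}(B_2)$ and $|v|+|\Delta_pv|\le K$ in $B_2\subset\mathbb{R}^N$, then
$\|v\|_{C^{1,\alpha}(\overline{B_1})}\le C$, where $\alpha\in(0,1)$ and $C$ depend
only on $N,p,K$. On the open set $\{\nabla u\ne0\}$, the equation \eqref{eq:P} is
locally uniformly elliptic with a H\"older continuous right-hand side, and so $u$ is
of class $C^2$ there by the Schauder theory \cite{GT}.
\end{remark}

The \textit{nodal set} of $u$ and its \textit{singular part} are
\[
Z:=\{x\in\Omega:\ u(x)=0\}
\quad\text{and}\quad
S:=\{x\in Z:\ \nabla u(x)=0\}.
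\]
The unique continuation property (UCP) is usually understood as the negative answer
to one of the following questions:
\begin{enumerate}
\item Can $Z$ have an interior point? (The \textit{weak} UCP.)
\item Can $Z$ have positive measure?
\item Can $u$ have a zero $x_0$ of infinite order, i.e., such that
$\sup_{B_r(x_0)}|u|=O(r^k)$ as $r\to0$ for every $k$? (The \textit{strong} UCP.)
\end{enumerate}
For $p\neq2$ and $N\ge3$, these are long-standing open questions, even for
$p$-harmonic functions, see \cite{Ale,GM}. They obstruct many arguments. In the
study of the indefinite equation
$-\Delta_pu=\lambda|u|^{p-2}u+a(x)|u|^{q-2}u$ by Bobkov and Tanaka, a nonzero
solution of zero energy which vanishes on $\{a>0\}$ is an eigenfunction violating
the weak UCP, and it is excluded only under additional assumptions
\cite[Lemma 2.16 and Remark 2.17]{BT}. The UCP is a hypothesis in the nonlinear
Courant theorem of \cite{DR}. Already for second eigenfunctions, the possibility
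that $Z$ has interior points has to be taken into account in the analysis of nodal
sets, see \cite{Bob}.

\subsection{Known results on unique continuation}\label{sec:known}

In the plane, the strong UCP for $p$-harmonic functions follows from the
quasiregularity of the complex gradient \cite{Man}. Mercuri \cite{Mer1,Mer2} recently
proved it for planar equations with lower order terms, including \eqref{eq:P}, and
deduced the weak UCP for axially symmetric solutions in higher dimensions. These
methods are two-dimensional. For $N\ge3$ and without symmetry, Fern\'andez Bonder,
Pinasco, and Salort \cite{FPS} obtain a doubling inequality for gradients of
Dirichlet eigenfunctions by perturbation from the Laplacian. It holds for $p$ in a
nonexplicit neighborhood of $2$ which depends on the domain and on a bound for the
eigenvalue. Granlund and Marola \cite{GM} derive the UCP for $p$-harmonic functions
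from the assumed boundedness of a frequency function.

The work closest in spirit to ours is that of Parini and Weth \cite{PW}. They use
variational perturbations to show that least energy nodal solutions of the
\textit{sublinear} Neumann problem $-\Delta u=|u|^{q-2}u$, $q<2$, have zero sets of
measure zero. There, a small bump placed in a dead core lowers the energy. This
mechanism is absent from the homogeneous problem \eqref{eq:P}, for which a bump of
small support always has positive energy.

\subsection{Second eigenfunctions. Statements of main results}\label{sec:main}

In the settings (N) and (M), the first eigenvalue is zero, and the second one is
\begin{equation}\label{eq:l2N}
\lambda_2=\inf\left\{\frac{\|\nabla v\|_p^p}{\|v\|_p^p}:\
v\in X\setminus\{0\},\ \intO|v|^{p-2}v\,dx=0\right\}.
\end{equation}
It is the best constant in the Poincar\'e inequality
$\lambda_2\min_{c\in\mathbb{R}}\|v-c\|_p^p\le\|\nabla v\|_p^p$. In the setting (D),
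the second eigenvalue is given, according to \cite{AT}, by
\begin{equation}\label{eq:l2D}
\lambda_2=\inf_{\mathcal{A}}\,\max_{v\in\mathcal{A}}
\frac{\|\nabla v\|_p^p}{\|v\|_p^p},
\end{equation}
where $\mathcal{A}$ ranges over compact symmetric subsets of $X\setminus\{0\}$ of
Krasnosel'skii genus at least $2$.

\begin{definition}
A \textit{second eigenfunction} is any eigenfunction with $\lambda=\lambda_2$.
\end{definition}

In all three settings, second eigenfunctions change sign. We use the conventions
$0^{p-2}=+\infty$ and $0\cdot\infty=0$. Our principal result answers all three
questions above for second eigenfunctions in the settings (N) and (M), in every
dimension and in the whole singular range.

\begin{theorem}\label{thm:1}
Let $u$ be a second eigenfunction in the setting {\rm(N)} or {\rm(M)}. Then
\begin{equation}\label{eq:main}
\intO|u|^{p-2}\,dx<+\infty.
\end{equation}
In particular, the following assertions hold:
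\begin{enumerate}[label={\rm(\roman*)}]
\item\label{thm:1:1} $|Z|=0$. Moreover, there exists $C>0$ such that
$\int_F|u|^p\,dx\ge C|F|^{2/(2-p)}$ for any measurable $F\subset\Omega$.
\item\label{thm:1:2} Uniformly with respect to $x_0\in\overline\Omega$,
\[
r^{-\frac{N}{2-p}}\sup_{B_r(x_0)\cap\Omega}|u|\to+\infty\quad\text{as }r\to0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in \ref{thm:1:2} does not depend on $\Omega$. No such bound exists for
$p=2$. Indeed, on any closed manifold of dimension $N\ge3$, the least positive
eigenvalue of the Laplacian has arbitrarily large multiplicity for a suitable metric
\cite{CdV}, and then some eigenfunction vanishes at a given point to arbitrarily high
order.
\end{remark}

For the Dirichlet problem, we show that the UCP propagates from the boundary of a
subdomain to its interior.

\begin{theorem}\label{thm:2}
Let $u$ be a second eigenfunction in the setting {\rm(D)}. Then the following
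assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{thm:2:1} Let $U\Subset\Omega$ be open. Assume that $|\nabla u|^{p-2}$ is
integrable in a neighborhood of $S\cap\partial U$ (for instance, that
$S\cap\partial U=\emptyset$). Then $|u|^{p-2}\in L^1(U)$.
\item\label{thm:2:2} $|u|^{p-2}$ is integrable in a neighborhood of any compact
connected component of $S$. In particular, any zero of infinite order belongs to a
component of $S$ whose closure meets $\partial\Omega$.
\end{enumerate}
\end{theorem}

By Remark \ref{rem:reg}, $Z\setminus S$ is a $C^2$-hypersurface. Our last result
describes the size of $S$ and $Z$. It is a partial nonlinear counterpart of the
theorem of Hardt and Simon \cite{HS} on linear equations.

\begin{theorem}\label{thm:3}
Let $u$ be a second eigenfunction in the setting {\rm(N)}. Then the following
assertions hold:
\begin{enumerate}[label={\rm(\roman*)}]
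\item\label{thm:3:1} The Hausdorff dimension of $S$ satisfies
\[
\dim_{\HH}S\le N-2+\frac{p(p-1)(N-2)}{N-p}<N.
\]
\item\label{thm:3:2} Let
\begin{equation}\label{eq:range}
p(p-1)(N-2)<N-p.
\end{equation}
Then $\dim_{\HH}S<N-1$, and $\HH^{N-1}(Z\cap K)<+\infty$ for any compact
$K\subset\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption \eqref{eq:range} reads $p<\sqrt3$ for $N=3$, and it holds in all
dimensions if $p\le(1+\sqrt5)/2$. The proof of Theorem \ref{thm:3} is local and
applies to any eigenfunction on any open set in which $|u|^{p-2}$ is locally
integrable. In particular, it applies to the sets $U$ from Theorem \ref{thm:2}.
\end{remark}

\begin{remark}
These results do not settle the general unique continuation problem. We use the
minimality of $\lambda_2$ and the inequality $p<2$ in an essential way. Higher
eigenfunctions, $p$-harmonic functions, the range $p>2$, and, in the setting (D),
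general components of $S$ reaching $\partial\Omega$ are not covered.
\end{remark}

Let us describe the idea, which requires neither Carleman estimates nor frequency
functions. Adding a small constant $s$ to $u$ leaves the gradient unchanged and
increases $\|u\|_p^p$ by an amount of order $s^2\intO|u|^{p-2}\,dx$. This alone gives
no information, because it lowers the Rayleigh quotient of the positive part and
raises that of the negative part, both at order $s$. However, $Z$ always contains a
regular point. Moving $Z$ backwards near this single point restores the balance at a
cost $O(s^2)$, no matter how degenerate $u$ is elsewhere. If the integral in
\eqref{eq:main} diverged, both quotients would therefore drop below $\lambda_2$.

\medskip
Section \ref{sec:aux} contains the preparatory lemmas. In Section \ref{sec:stab}, we
derive a stability inequality and prove Theorems \ref{thm:1} and \ref{thm:2}.
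Theorem \ref{thm:3} is proved in Section \ref{sec:nodal}.

\section{Auxiliary results}\label{sec:aux}

In this and the next section, $\lambda=\lambda_2$ and $u$ is a second eigenfunction
in any of the settings (N), (M), (D). We write $v_\pm=\max\{\pm v,0\}$. Recall that
the maps $v\mapsto v_\pm$ are continuous in $X$, that $\nabla v=0$ a.e.\ in
$\{v=0\}$, and that $\E(v)=\E(v_+)+\E(v_-)$.

\subsection{Minimality}

The minimality of $\lambda_2$ enters only through the following standard fact.

\begin{lemma}\label{lem:min}
There is no $v\in X$ such that $\E(v_+)<0$ and $\E(v_-)<0$.
\end{lemma}
\begin{proof}
Suppose that such $v$ exists. Then $v_\pm\ne0$, and $\E$ is negative at each nonzero
element of the plane spanned by $v_+$ and $v_-$. In the settings (N) and (M), we can
choose $c>0$ so that $v_+-cv_-$ satisfies the constraint in \eqref{eq:l2N}, a
contradiction. In the setting (D), the unit circle of this plane has genus $2$, which
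contradicts \eqref{eq:l2D}.
\end{proof}

\subsection{Flux through the nodal set}

We define a bounded linear functional on $X$ by
\[
L(w):=\int_{\{u>0\}}\left(\lambda u^{p-1}w-|\nabla u|^{p-2}\nabla u\nabla w\right)dx.
\]
Formally, $L(w)=\int_Z|\nabla u|^{p-1}w\,d\HH^{N-1}$, but the definition needs no
regularity of $Z$. By \eqref{eq:weak},
\begin{equation}\label{eq:L-}
L(w)=\int_{\{u<0\}}
\left(|\nabla u|^{p-2}\nabla u\nabla w-\lambda|u|^{p-2}uw\right)dx.
\end{equation}

\begin{lemma}\label{lem:first}
For any $w\in X$, we have
\[
\lim_{s\to0+}\frac{\E((u+sw)_\pm)}{s}=\mp(p-1)L(w).
\]
\end{lemma}
\begin{proof}
Denote $\sigma(\xi)=|\xi|^{p-2}\xi$ for scalars and vectors, and let $v=u+sw$ with
$s\in(0,1)$. Subtracting \eqref{eq:weak} with $\varphi=v_+$ from $\E(v_+)$, we get
\begin{equation}\label{eq:first}
\frac{\E(v_+)}{s}=\int_{\{v>0\}}\left(
\frac{\sigma(\nabla v)-\sigma(\nabla u)}{s}\,\nabla v
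-\lambda\,\frac{\sigma(v)-\sigma(u)}{s}\,v\right)dx.
\end{equation}
Since $|\sigma(\xi)-\sigma(\zeta)|\le C(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|$, the
integrand is dominated by
\[
C(|\nabla u|+|\nabla w|)^{p-1}|\nabla w|+C(|u|+|w|)^{p-1}|w|\in L^1(\Omega).
\]
A point of $\{u<0\}$ does not belong to $\{v>0\}$ for small $s$. At a.e.\ point of
$\{u=0\}$, the integrand is $O(s^{p-1})$. A point of $\{u>0\}$ belongs to $\{v>0\}$
for small $s$, and the integrand there tends to
\[
(p-1)\left(\sigma(\nabla u)\nabla w-\lambda u^{p-1}w\right).
\]
(If $\nabla u=0$ at this point, then the gradient term is again $O(s^{p-1})$.) By the
dominated convergence theorem, \eqref{eq:first} tends to $-(p-1)L(w)$. The same
computation for $-u$ and $-w$, combined with \eqref{eq:L-}, gives the limit for
$v_-$.
\end{proof}

\subsection{A regular zero}

\begin{lemma}\label{lem:regular}
There exist a ball $B\Subset\Omega$ and $\phi\in C_0^\infty(B)$ such that
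\[
\min_{\overline B}|\nabla u|>0,\qquad
\int_B|u|^{p-2}\,dx<+\infty,\qquad L(\phi)=1.
\]
\end{lemma}
\begin{proof}
Since $\Omega$ is connected and $u$ changes sign, $\{u>0\}$ has a boundary point in
$\Omega$. Take $y\in\{u>0\}$ sufficiently close to this point, and let $B_R(y)$ be
the largest ball centered at $y$ in which $u>0$. Then $B_R(y)\Subset\Omega$ (in the
setting (M), $R$ is less than the injectivity radius), and $u(x_0)=0$ for some
$x_0\in\partial B_R(y)$. Let $\varrho=\mathrm{dist}(\cdot,y)$ and
$h=e^{-k\varrho}-e^{-kR}$. For large $k$, we have
\[
\Delta_ph=k^{p-1}e^{-(p-1)k\varrho}\big((p-1)k-\Delta\varrho\big)\ge0\ge\Delta_pu
\quad\text{in }\{R/2<\varrho<R\}.
\]
The weak comparison principle gives $u\ge\varepsilon h$ in this annulus for some
$\varepsilon>0$, and hence $\nabla u(x_0)\ne0$.

Let $B$ be a ball centered at $x_0$, so small that $u$ is one of the coordinates of a
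$C^1$-chart in a neighborhood of $\overline B$. The first two properties follow,
since $p-2>-1$. Take a nonnegative $\phi\in C_0^\infty(B)$ with $\phi(x_0)>0$.
Testing \eqref{eq:weak} with $\phi\min\{u_+/\delta,1\}$, letting $\delta\to0+$, and
using the chart, we obtain
\[
L(\phi)=\lim_{\delta\to0+}\frac1\delta\int_{\{0<u<\delta\}}|\nabla u|^p\phi\,dx
=\int_{Z\cap B}|\nabla u|^{p-1}\phi\,d\HH^{N-1}>0.
\]
It remains to normalize $\phi$.
\end{proof}

\section{Stability inequality. Proofs of Theorems \ref{thm:1} and \ref{thm:2}}
\label{sec:stab}

Let us call $w\in X$ \textit{admissible} if
\[
Q(w):=\intO|\nabla u|^{p-2}|\nabla w|^2\,dx<+\infty.
\]
By our conventions, this includes the requirement that $\nabla w=0$ a.e.\ in
$\{\nabla u=0\}$. Admissible functions form a linear space on which $Q$ is a
quadratic form. The function $\phi$ from Lemma~\ref{lem:regular} is admissible.

The next proposition is the core of the work. Its proof uses variations which keep
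the energies of the two nodal parts equal. For $p=2$ and smooth nodal sets, this is
analogous to the variation among equipartitions used in \cite{BKS}.

\begin{proposition}\label{prop:stab}
Let $z$ be admissible and $L(z)=0$. Then
\begin{equation}\label{eq:stab}
(p-1)\lambda\intO|u|^{p-2}z^2\,dx\le Q(z).
\end{equation}
In particular, $z=0$ a.e.\ in $Z$.
\end{proposition}
\begin{proof}
For $s>0$ and $\kappa\in\mathbb{R}$, set
\[
D(s,\kappa):=\E\big((u+s(z+\kappa\phi))_+\big)-\E\big((u+s(z+\kappa\phi))_-\big).
\]
This function is continuous. Since $L(z+\kappa\phi)=\kappa$, Lemma \ref{lem:first}
gives $D(s,\kappa)/s\to-2(p-1)\kappa$ as $s\to0+$ for each fixed $\kappa$. Hence, for
any $n\in\mathbb{N}$ there exists $s_n\in(0,1/n)$ such that
$D(s_n,1/n)<0<D(s_n,-1/n)$, and so $D(s_n,\kappa_n)=0$ for some
$\kappa_n\in(-1/n,1/n)$. Denote $z_n=z+\kappa_n\phi$ and $v_n=u+s_nz_n$. Then
\[
\E((v_n)_+)=\E((v_n)_-)=\tfrac12\E(v_n),
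\]
and Lemma \ref{lem:min} yields
\begin{equation}\label{eq:Epos}
\E(v_n)\ge0.
\end{equation}

Consider, for scalars or vectors, the remainder
\[
\rho(\xi,\zeta):=|\xi+\zeta|^p-|\xi|^p-p|\xi|^{p-2}\xi\zeta.
\]
The convexity of $|\cdot|^p$ and the concavity of $\tau\mapsto\tau^{p/2}$, the latter
applied to $|\xi+\zeta|^2=|\xi|^2+2\xi\zeta+|\zeta|^2$, give
\begin{equation}\label{eq:rho}
0\le\rho(\xi,\zeta)\le\frac p2|\xi|^{p-2}|\zeta|^2.
\end{equation}
Since $\E(u)=0$ and $u$ satisfies \eqref{eq:weak}, we have
\[
\E(v_n)=\intO\rho(\nabla u,s_n\nabla z_n)\,dx-\lambda\intO\rho(u,s_nz_n)\,dx.
\]
Therefore, \eqref{eq:Epos} and \eqref{eq:rho} imply
\begin{equation}\label{eq:Fatou}
\lambda\intO\frac{\rho(u,s_nz_n)}{s_n^2}\,dx\le\frac p2\,Q(z_n).
\end{equation}
The right-hand side tends to $\frac p2Q(z)$. The integrand on the left is
nonnegative. Where $u\ne0$, it tends to $\frac{p(p-1)}2|u|^{p-2}z^2$. Where $u=0$ and
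$z\ne0$, it equals $s_n^{p-2}|z_n|^p$ and tends to $+\infty$, because $p<2$. Applying
Fatou's lemma in \eqref{eq:Fatou}, we arrive at \eqref{eq:stab}.
\end{proof}

At the expense of the explicit constant, the constraint $L=0$ can be dropped.

\begin{lemma}\label{lem:int}
Let $w$ be admissible. Then $\intO|u|^{p-2}w^2\,dx<+\infty$.
\end{lemma}
\begin{proof}
Proposition \ref{prop:stab} applies to $z=w-L(w)\phi$. We have
$w^2\le2z^2+2L(w)^2\phi^2$, and $|u|^{p-2}\phi^2$ is integrable by Lemma
\ref{lem:regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
In the settings (N) and (M), the function $w\equiv1$ belongs to $X$ and $Q(w)=0$.
Thus, \eqref{eq:main} follows from Lemma \ref{lem:int}, and so $|Z|=0$. By the
H\"older inequality,
\[
|F|\le\left(\int_F|u|^p\,dx\right)^{\frac{2-p}2}
\left(\intO|u|^{p-2}\,dx\right)^{\frac p2},
\]
which proves \ref{thm:1:1}. Further, there exists $c>0$ such that
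$|B_r(x_0)\cap\Omega|\ge cr^N$ for all $x_0\in\overline\Omega$ and all small $r$.
Hence,
\begin{equation}\label{eq:order}
c\,r^N\Big(\sup_{B_r(x_0)\cap\Omega}|u|\Big)^{p-2}
\le\int_{B_r(x_0)\cap\Omega}|u|^{p-2}\,dx.
\end{equation}
By the absolute continuity of the integral, the right-hand side tends to $0$
uniformly in $x_0$. This proves \ref{thm:1:2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\ref{thm:2:1} The function $|\nabla u|^{p-2}$ is bounded near each point of
$Z\setminus S$. By our assumption, it is therefore integrable in an open neighborhood
$V\subset\Omega$ of the compact set $Z\cap\partial U$. Choose $\delta>0$ such that
$|u|>\delta$ on $\partial U\setminus V$. Then $V\cup\{|u|>\delta\}$ is a neighborhood
of $\partial U$, and we can find $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$,
$\eta=1$ in $U$, and $\supp\nabla\eta\subset V\cup\{|u|>\delta\}$. The function
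$w=\eta\,(1-|u|/\delta)_+\in W_0^{1,p}(\Omega)$ satisfies
\[
|\nabla w|\le\|\nabla\eta\|_\infty\,\chi_V+\delta^{-1}|\nabla u|
\quad\text{a.e.\ in }\Omega,
\]
and hence it is admissible. Since $w\ge1/2$ in $U\cap\{|u|\le\delta/2\}$, the
assertion follows from Lemma \ref{lem:int}.

\ref{thm:2:2} The set $S$ is closed in $\Omega$ and hence locally compact. A compact
component of a locally compact Hausdorff space is contained in a subset which is both
compact and open. Let $S_0\subset S$ be such a subset for the given component. A
sufficiently small neighborhood $U\Subset\Omega$ of $S_0$ satisfies
$S\cap\partial U=\emptyset$, and \ref{thm:2:1} applies. By \eqref{eq:order}, $u$ has
no zeros of infinite order in $U$. Finally, each zero of infinite order belongs to
$S$, and the closure of a noncompact component of $S$ meets $\partial\Omega$.
\end{proof}

\begin{remark}
The zero order term has never been differentiated with respect to $x$. Hence,
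Theorems \ref{thm:1} and \ref{thm:2} remain valid for second eigenfunctions of
$-\Delta_pu=\lambda m(x)|u|^{p-2}u$ with any measurable weight satisfying
$0<m_0\le m\le m_1$. It suffices to replace $dx$ by $m\,dx$ in the zero order terms.
\end{remark}

\section{Size of the nodal set. Proof of Theorem \ref{thm:3}}\label{sec:nodal}

Throughout this section, $\Omega\subset\mathbb{R}^N$ is open and $u$ is any weak
solution of \eqref{eq:P} such that
\begin{equation}\label{eq:loc}
|u|^{p-2}\in L^1_{\rm loc}(\Omega).
\end{equation}
In the situation of Theorem \ref{thm:3}, this is guaranteed by Theorem \ref{thm:1}.
We denote
\[
t:=|\nabla u|,\qquad \RR:=\{t>0\},\qquad \beta_0:=\frac{(N-2)(p-1)}{N-1}.
\]

\subsection{A second order estimate}

For $p$-harmonic functions, weighted Hessian estimates with the threshold $\beta_0$
are due to Sarsa \cite{Sar}, see also \cite{DPZZ}. We adapt their argument to
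\eqref{eq:P} by localizing it to the region in which $|\nabla u|$ dominates $|u|$.

\begin{lemma}\label{lem:hess}
Let $\beta>\beta_0$. Then
\begin{equation}\label{eq:hess}
t^{\beta-2}|D^2u|^2\,\chi_{\{t>2|u|\}}\in L^1_{\rm loc}(\Omega).
\end{equation}
Moreover, $G:=(\max\{t,2|u|\})^{\beta/2}$ belongs to $W^{1,2}_{\rm loc}(\Omega)$.
\end{lemma}
\begin{proof}
Recall that $u\in C^2(\RR)$. In $\RR$, we set
\[
\nu=\frac{\nabla u}{t},\qquad M=\frac{D^2u}{t},\qquad
\theta=M\nu\cdot\nu,\qquad b=M\nu-\theta\nu.
\]
Let $A$ be the restriction of the bilinear form $M$ to $\nu^\perp$, and let
$H=\operatorname{tr}A=\dv\nu$. Then
\begin{equation}\label{eq:alg}
|M|^2=|A|^2+2|b|^2+\theta^2,\qquad H^2\le(N-1)|A|^2,\qquad
\nabla t=t(b+\theta\nu).
\end{equation}
The equation \eqref{eq:P} takes the form
$H+(p-1)\theta=-\lambda|u|^{p-2}u\,t^{1-p}$. Consequently,
\begin{equation}\label{eq:theta}
|\theta|\le\frac{|H|+\lambda}{p-1}
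\quad\text{and}\quad
-H\theta\ge\frac{H^2-\lambda|H|}{p-1}
\quad\text{in }\{t>|u|\}.
\end{equation}

Let $Y=b-H\nu$, so that $t^2Y=D^2u\nabla u-\Delta u\nabla u$. The identity
\[
\dv(D^2u\nabla u-\Delta u\nabla u)=|D^2u|^2-(\Delta u)^2
\]
holds for smooth functions, and by mollification it holds for $C^2$-functions in the
sense of distributions. Its right-hand side equals
$t^2(|A|^2-H^2+2|b|^2-2H\theta)$, while $\nabla(t^2)\cdot Y=2t^2(|b|^2-H\theta)$.
Thus,
\begin{equation}\label{eq:divY}
\dv Y=|A|^2-H^2\quad\text{in }\mathcal{D}'(\RR).
\end{equation}

For $\varepsilon>0$, define $\psi=(1-(|u|+\varepsilon)/t)_+$ in $\RR$ and $\psi=0$
elsewhere. This function is locally Lipschitz, it vanishes unless
$t>|u|+\varepsilon$, and
\[
\nabla\psi=(1-\psi)(b+\theta\nu)-\sgn(u)\,\nu\quad\text{a.e.\ in }\{\psi>0\}.
\]
Let $\eta\in C_0^\infty(\Omega)$ be nonnegative. Testing \eqref{eq:divY} with the
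Lipschitz function $\eta^2t^\beta\psi^2$, which has compact support in $\RR$, we get
\begin{align*}
\int_\RR\eta^2t^\beta\Big[\psi^2(|A|^2-H^2)
&+\big(\beta\psi^2+2\psi(1-\psi)\big)(|b|^2-H\theta)\Big]dx\\
&=-2\int_\RR t^\beta\Big[\eta^2\psi\sgn(u)H+\eta\psi^2\,Y\cdot\nabla\eta\Big]dx.
\end{align*}
We insert \eqref{eq:theta} and discard the nonnegative term
$2\psi(1-\psi)(|b|^2+H^2/(p-1))$. This gives
\begin{align*}
\int_\RR\eta^2t^\beta\psi^2
\Big[|A|^2-\Big(1-\frac{\beta}{p-1}\Big)H^2&+\beta|b|^2\Big]dx\\
&\le C\int_\RR\eta\,t^\beta\psi\,(\eta+|\nabla\eta|)(|H|+|b|)\,dx,
\end{align*}
where $C$ does not depend on $\varepsilon$. The assumption $\beta>\beta_0$ means that
$1-\beta/(p-1)<1/(N-1)$. By \eqref{eq:alg}, the bracket on the left is therefore at
least $c(|A|^2+|b|^2)$ with some $c>0$. The Young inequality and the first bound in
\eqref{eq:theta} now yield
\[
\int_\RR\eta^2t^\beta\psi^2|M|^2\,dx\le C\intO t^\beta(\eta^2+|\nabla\eta|^2)\,dx.
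\]
In $\{t>2|u|\}$, we have $\psi\to1-|u|/t>1/2$ as $\varepsilon\to0$, and
\eqref{eq:hess} follows from Fatou's lemma.

The function $G$ is continuous, it vanishes exactly on $S$, and it is locally
Lipschitz in $\Omega\setminus S$. (Near a point with $t=0$ and $u\ne0$, it equals
$(2|u|)^{\beta/2}$.) Considering the sets $\{t>2|u|\}$ and $\{t\le2|u|\}$ separately,
we see that
\[
|\nabla G|^2\le C\,t^{\beta-2}|D^2u|^2\chi_{\{t>2|u|\}}+C|u|^\beta
\quad\text{a.e.\ in }\Omega\setminus S.
\]
Hence, the locally Lipschitz functions $(G-\varepsilon)_+$ are bounded in
$W^{1,2}_{\rm loc}(\Omega)$ as $\varepsilon\to0$, which completes the proof.
\end{proof}

\subsection{Singular zeros. Proof of Theorem \ref{thm:3} \ref{thm:3:1}}

Fix $\beta>\beta_0$, and let $G$ be as in Lemma \ref{lem:hess}. By \eqref{eq:loc}, we
have
\[
f:=|\nabla G|^2+|u|^{p-2}\in L^1_{\rm loc}(\Omega).
\]
We show that $f$ concentrates at each point of $S$: through the first term if $u$
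decays slowly there, and through the second one if $u$ decays fast.

Let $x_0\in S$ and $\omega(r):=\sup_{B_r(x_0)}|u|$. As in \eqref{eq:order}, we have
\begin{equation}\label{eq:low1}
\int_{B_r(x_0)}f\,dx\ge c\,r^N\omega(r)^{p-2},
\end{equation}
and, in particular, $\omega(r)\ge r^{N/(2-p)}$ for small $r$. Let
$K=2^{1+N/(2-p)}$. There exists a sequence $r_n\to0$ such that
$\omega(2r_n)\le K\omega(r_n)$. Indeed, otherwise we would have
$\omega(2^{-j}r_0)\le K^{-j}\omega(r_0)$ for some $r_0>0$ and all $j$, contrary to
the lower bound on $\omega$.

The functions $u_n(y)=u(x_0+r_ny)/\omega(r_n)$ satisfy $|u_n|\le K$ and
$|\Delta_pu_n|\le\lambda r_n^pK^{p-1}$ in $B_2$. By Remark \ref{rem:reg}, a
subsequence converges in $C^1(\overline{B_1})$ to a function $u_\infty$ with
\[
u_\infty(0)=0,\qquad\nabla u_\infty(0)=0,\qquad\sup_{B_1}|u_\infty|=1.
\]
In particular, $|\nabla u_\infty|$ is not constant. The functions
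\[
G_n(y):=\Big(\frac{r_n}{\omega(r_n)}\Big)^{\beta/2}G(x_0+r_ny)
=\big(\max\{|\nabla u_n(y)|,\,2r_n|u_n(y)|\}\big)^{\beta/2}
\]
converge uniformly in $B_1$ to $|\nabla u_\infty|^{\beta/2}$. By the Poincar\'e
inequality, $\int_{B_1}|\nabla G_n|^2\,dy\ge c>0$ for large $n$, where $c$ may depend
on $x_0$. Scaling back, we obtain
\begin{equation}\label{eq:low2}
\int_{B_{r_n}(x_0)}f\,dx\ge c\,r_n^{N-2-\beta}\omega(r_n)^\beta.
\end{equation}
Let us raise \eqref{eq:low1} with $r=r_n$ to the power $\beta/(\beta+2-p)$, raise
\eqref{eq:low2} to the power $(2-p)/(\beta+2-p)$, and multiply the results. The
factor $\omega(r_n)$ cancels, and we get
\begin{equation}\label{eq:dens}
\limsup_{r\to0}\frac1{r^{d}}\int_{B_r(x_0)}f\,dx>0,
\quad\text{where}\quad
d:=N-2+\frac{p\beta}{\beta+2-p}\in(0,N).
\end{equation}
For any $f\in L^1_{\rm loc}$ and $d\in[0,N)$, the set of points $x_0$ satisfying
\eqref{eq:dens} has zero $\HH^d$-measure \cite[Section 2.4.3]{EG}. Thus,
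$\HH^d(S)=0$. It remains to let $\beta\to\beta_0$ and to observe that
\begin{equation}\label{eq:beta0}
\beta_0+2-p=\frac{N-p}{N-1},\qquad
\frac{p\beta_0}{\beta_0+2-p}=\frac{p(p-1)(N-2)}{N-p}<2.
\end{equation}
This proves the assertion.\qed

\subsection{Regular zeros. Proof of Theorem \ref{thm:3} \ref{thm:3:2}}

Under the assumption \eqref{eq:range}, the assertion \ref{thm:3:1} gives
$\dim_\HH S<N-1$. Hence, we only have to estimate the measure of $Z\cap\RR$. By
\eqref{eq:beta0}, the assumption \eqref{eq:range} is equivalent to
$p\beta_0<\beta_0+2-p$, that is, to
\[
\beta:=\frac{2-p}{p-1}>\beta_0.
\]
Let $K\subset\Omega$ be compact, and let $\eta\in C_0^\infty(\Omega)$ satisfy
$0\le\eta\le1$ and $\eta=1$ on $K$. Multiplying $u$ by a small constant, we may
assume that $|u|^{p-1}\ge2|u|$ on $\supp\eta$.

For $\varepsilon>0$, define $\zeta=(1-(|u|^{p-1}+\varepsilon)/t)_+$ in $\RR$. Since
$u$ is locally a coordinate in $\RR$, we have $|u|^{p-1}\in W^{1,1}_{\rm loc}(\RR)$.
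Therefore, the vector field $\eta\zeta\nu$, where $\nu=\nabla u/t$, is continuous,
belongs to $W^{1,1}$, and has compact support in $\RR$. Its divergence vanishes a.e.\
outside the set $T:=\supp\eta\cap\{t>|u|^{p-1}\}$, and
\[
|\dv(\eta\zeta\nu)|\le C\left(1+|u|^{p-2}+\frac{|D^2u|}{t}\right)
\quad\text{a.e.\ in }T,
\]
where $C$ does not depend on $\varepsilon$. In $T$, we have $t>2|u|$ and
$t^{-\beta}\le|u|^{p-2}$, so that
\[
\frac{2|D^2u|}{t}\le t^{\beta-2}|D^2u|^2+t^{-\beta}
\le t^{\beta-2}|D^2u|^2+|u|^{p-2}.
\]
Within $\RR$, the set $\{u<0\}$ has the $C^2$-boundary $Z\cap\RR$ with the outer
normal $\nu$. The divergence theorem gives
\begin{align*}
\int_{Z\cap\RR}\eta\Big(1-\frac\varepsilon t\Big)_+d\HH^{N-1}
&=\int_{\RR\cap\{u<0\}}\dv(\eta\zeta\nu)\,dx\\
&\le C\int_T\left(1+|u|^{p-2}+t^{\beta-2}|D^2u|^2\right)dx.
\end{align*}
The last integral is finite by \eqref{eq:loc} and Lemma \ref{lem:hess}. Letting
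$\varepsilon\to0$ and using the monotone convergence theorem, we conclude that
$\HH^{N-1}(Z\cap\RR\cap K)<+\infty$.\qed

\end{document}
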